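\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\bsu}{{\boldsymbol u}}
\newcommand{\bsv}{{\boldsymbol v}}
\DeclareMathOperator{\Var}{Var}

\title{A convexity proof of the BBP transition\\ for transformed spiked Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lee and Lee: the largest eigenvalue of an entrywise transformed spiked Wigner matrix has Gaussian fluctuations when the effective signal-to-noise ratio exceeds $1$, and GOE Tracy--Widom fluctuations when it is less than $1$. We multiply the difference between the transformed matrix and its linearization by $\pm N^{1/6}$ and check that the usual upper bound on the largest eigenvalue survives. By convexity, the original difference can then move the largest eigenvalue only by $N^{-1/6+\epsilon}$ times the size of its fluctuation. The argument treats both regimes at once, replaces both Green function comparisons of the original proof, and compares the eigenvalues for the same realization of the noise.
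\end{abstract}

\section{Introduction} \label{sec:intro}

Principal component analysis (PCA) looks for a low-rank signal in a noisy matrix by examining its top eigenvalues. The basic model for symmetric data is the \emph{spiked Wigner matrix}
\[
M = W + \sqrt{\lambda}\, \bsx \bsx^T,
\]
with an $N\times N$ Wigner matrix $W$, a unit vector $\bsx$, and a signal-to-noise ratio (SNR) $\lambda$. Its largest eigenvalue undergoes the Baik--Ben Arous--P\'ech\'e (BBP) transition \cite{BBP}. For $\lambda<1$ it stays at the spectral edge $2$ and fluctuates on the scale $N^{-2/3}$. For $\lambda>1$ it moves to $\sqrt\lambda+1/\sqrt\lambda$ and fluctuates on the scale $N^{-1/2}$.

When the noise is not Gaussian, PCA can be improved by first applying a function $f$ to every entry \cite{LKZ,PWBM}. This produces the \emph{transformed spiked Wigner matrix}
\begin{equation} \label{eq:transformed}
\wt M_{ij} = N^{-1/2} f(\sqrt N M_{ij}).
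\end{equation}
Expanding $f$ to first order and replacing $f'$ by its mean leads to the linear model
\begin{equation} \label{eq:linear}
H = X + \theta \bsx\bsx^T, \qquad X_{ij} = N^{-1/2} f(\sqrt N W_{ij}), \qquad \theta = \sqrt\lambda\, \E[f'(\sqrt N W_{12})].
\end{equation}
It is an ordinary spiked Wigner matrix, with the effective SNR $\lambda_e=\theta^2$.

To calibrate a test based on the largest eigenvalue $\mu_1(\wt M)$, one needs to know that the linear model also predicts its fluctuation correctly. Lee and Lee \cite{LL} proved that it does. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Contributions}

Under the assumptions of \cite{LL}, we prove that the following hold with overwhelming probability for every $\epsilon>0$.
\begin{itemize}
\item (Supercritical case) If $\lambda_e>1$, then $|\mu_1(\wt M)-\mu_1(H)|\le N^{-2/3+\epsilon}$.
\item (Subcritical case) If $\lambda_e<1$, then $|\mu_1(\wt M)-\mu_1(X)|\le N^{-5/6+\epsilon}$.
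\end{itemize}
Both errors are below the scale of the fluctuation, so the main theorem of \cite{LL} follows from the classical limit laws for $H$ and $X$. The rigidity theorem of \cite{LL} is obtained along the way.

The difficulty is that $\Delta=\wt M-H$ depends on $X$ and in general has norm of order $N^{-1/2}$. Weyl's inequality is therefore too weak in both regimes. In \cite{LL}, the random part of $\Delta$ is absorbed into the noise, which becomes a Wigner-type matrix, and the variances are then flattened along a flow. This requires an analysis of the quadratic vector equation, a local law for the spiked matrix near its outlier, and, in each regime, a smoothing of the eigenvalue counting function and a Green function comparison by cumulant expansion.

We replace these steps by one inequality. The function $\phi(t)=\mu_1(H+t\Delta)$ is a maximum of affine functions of $t$, hence convex. For $T\ge1$, its slope on $[0,1]$ lies between its slopes on $[-T,0]$ and on $[0,T]$. Therefore
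\begin{equation} \label{eq:convex}
|\mu_1(\wt M)-\mu_1(H)| = |\phi(1)-\phi(0)| \le \frac{\max\{\phi(T),\phi(-T)\}-\phi(0)}{T}.
\end{equation}
We take $T=N^{1/6}$. A computation of means and variances shows that $H\pm T\Delta$ is still a low-rank perturbation of a noise matrix whose variances have row sums close to $1$. Standard estimates then bound the numerator in \eqref{eq:convex} by the size of the fluctuation, up to a factor $N^\epsilon$, and the denominator supplies the gain.

We use three published results: the isotropic local law with edge rigidity for generalized Wigner matrices (Proposition \ref{prop:local}), the central limit theorem for the outlier of a spiked Wigner matrix (Proposition \ref{prop:clt}), and the Tracy--Widom limit for a Wigner matrix (Proposition \ref{prop:tw}). These are substantial theorems, but \cite{LL} needs them as well, the first in the more general Wigner-type form of \cite{AEK}. We use no lemma of \cite{LL} and no limit law for matrices with unequal variances.

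\subsection{Applications}

\textbf{Transformed PCA below the threshold.} The matrix $X$ is what one would observe, with the same noise, if the signal were absent. Let $\lambda_e<1$ and consider a test that compares the largest eigenvalue with a deterministic threshold. Since the Tracy--Widom law has no atoms, our estimate shows that, with probability tending to $1$, removing the signal does not change the decision of the test.

\textbf{The critical point.} Our comparison of $\wt M$ with $H$ also holds at $\lambda_e=1$, a case not treated in \cite{LL}. It reduces the critical fluctuation of the transformed model to that of the linear one.

\subsection{Related Works}

The outliers of spiked Wigner matrices were analyzed in \cite{CDF,KY,RS}, among other works. We locate eigenvalues through a small matrix of quadratic forms of the resolvent, which is the standard method; see \cite{BGN,KY}. The sticking of a subcritical eigenvalue to the edge of the noise is known from \cite{BGM,KY}. We include a short proof because we assume only finite moments.

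Entrywise transformations were proposed by Lesieur, Krzakala, and Zdeborov\'a \cite{LKZ}. Perry, Wein, Bandeira, and Moitra \cite{PWBM} justified \eqref{eq:linear} for the limit of the largest eigenvalue, and extensions appear in \cite{Feldman,GKKMZ}. The closest work to ours is \cite{LL}. Besides the theorem itself, we owe to that paper the expansion of $\wt M$ into a rank-$2$ mean and a noise with nearly constant variances. Chan and Lee \cite{CL} recently applied the theory of generalized Wigner matrices to the linear spectral statistics of the transformed model.

Bounding the slope of a convex function by its values is an old device, known in statistical mechanics as Griffiths' lemma \cite{Griffiths}. Bandeira, Cipolloni, Schr\"oder, and van Handel \cite[Section 2.3]{BCSH} use it to deduce eigenvector overlaps from eigenvalue estimates in spiked models. Adding independent noise to bound a convex function from above is also a standard device. What appears to be new here is the amplification of the error of the linearization, which turns a bound at the scale of the fluctuation into a comparison below that scale.

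\subsection{Organization of the Paper}

Section \ref{sec:main} contains the assumptions and the theorems. Section \ref{sec:comparison} compares $\wt M$ with the linear model, and Section \ref{sec:limit} derives the two limit laws. Section \ref{sec:conclusion} lists some open questions. The three auxiliary propositions used in Sections \ref{sec:comparison} and \ref{sec:limit} are proved in full in Appendix \ref{app:proof}.

\begin{nrem}
The eigenvalues of a symmetric matrix $A$ are $\mu_1(A)\ge\dots\ge\mu_N(A)$, and $\|\cdot\|$ is the Euclidean or operator norm. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D>0$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if for every $\epsilon>0$ the event $|\xi|\le N^\epsilon\zeta$ has overwhelming probability. This notation is also used for deterministic quantities. Estimates are uniform in the matrix indices, $N$ is always sufficiently large, and $\Rightarrow$ is convergence in law.
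\end{nrem}

\section{Main Result} \label{sec:main}

\subsection{Definition of the Model}

\begin{defn}[Wigner and generalized Wigner matrices] \label{defn:Wigner}
Let $B$ be a real symmetric $N\times N$ matrix whose entries $B_{ij}$, $i\le j$, are independent and centered. Suppose that $\E|\sqrt N B_{ij}|^p\le C_p$ for every $p\in\mathbb N$, with $C_p$ independent of $N,i,j$.
\begin{itemize}
\item $B$ is a \emph{Wigner matrix} if the variables $\sqrt N B_{ij}$, $i\le j$, have a common law with variance $1$.
\item $B$ is a \emph{generalized Wigner matrix} if $\sum_j\E[B_{ij}^2]=1$ for every $i$, and $C^{-1}\le N\E[B_{ij}^2]\le C$ for a constant $C$.
\end{itemize}
\end{defn}

Every Wigner matrix is a generalized Wigner matrix. The next two assumptions are those of \cite{LL}.

\begin{assump} \label{assump:entry}
We have $M=W+\sqrt\lambda\,\bsx\bsx^T$, where $W$ is a Wigner matrix, $\lambda\ge0$ is fixed, and $\bsx\in\R^N$ is a deterministic unit vector with
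\begin{equation} \label{eq:spike}
\max_i|x_i|\prec N^{-1/2},\qquad \sum_i x_i\prec1,\qquad \sum_i x_i^3\prec N^{-1}.
\end{equation}
\end{assump}

We write $w_{ij}=\sqrt N W_{ij}$ and $w=w_{12}$.

\begin{assump} \label{assump:mapping}
The function $f$ belongs to $C^3(\R)$, and $f,f',f'',f'''$ grow at most polynomially. Moreover, $\E[f(w)]=0$, $\E[f(w)^2]=1$, and $\E[f'(w)]\ge0$.
\end{assump}

Under these assumptions, $X$ in \eqref{eq:linear} is a Wigner matrix and $\theta\ge0$. The law of $w$ may depend on $N$, provided that
\[
\lambda_e:=\theta^2=\lambda(\E[f'(w)])^2
\]
does not.

\subsection{Main Result}

\begin{thm}[Lee and Lee \cite{LL}] \label{thm:main}
Let Assumptions \ref{assump:entry} and \ref{assump:mapping} hold, and define $\wt M$ by \eqref{eq:transformed}.
\begin{itemize}
\item (Supercritical case) If $\lambda_e>1$, then
\[
N^{1/2}\Bigl(\mu_1(\wt M)-\sqrt{\lambda_e}-\frac1{\sqrt{\lambda_e}}\Bigr)\Rightarrow\mathcal N\Bigl(0,\frac{2(\lambda_e-1)}{\lambda_e}\Bigr).
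\]
\item (Subcritical case) If $\lambda_e<1$, then $N^{2/3}(\mu_1(\wt M)-2)\Rightarrow TW_1$, the GOE Tracy--Widom law.
\end{itemize}
\end{thm}

By conditioning, the theorem extends to a random unit vector $\bsx$ that is independent of $W$ and satisfies \eqref{eq:spike} almost surely.

We deduce Theorem \ref{thm:main} from the following comparison. Denote the limit of the largest eigenvalue and the scale of its fluctuation by
\[
(L,r):=\begin{cases}(\theta+\theta^{-1},\,N^{-1/2})&\text{if }\theta>1,\\ (2,\,N^{-2/3})&\text{if }0\le\theta\le1.\end{cases}
\]

\begin{thm} \label{thm:comparison}
Under Assumptions \ref{assump:entry} and \ref{assump:mapping}, for every value of $\lambda_e\ge0$,
\[
\mu_1(\wt M)-\mu_1(H)\prec N^{-1/6}r \qquad\text{and}\qquad \mu_1(\wt M)-L\prec r.
\]
\end{thm}

For $\lambda_e\neq1$, the second estimate is the rigidity theorem of \cite{LL}.

\section{Outline of the Proof - Comparison with the Linear Model} \label{sec:comparison}

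In this section we prove Theorem \ref{thm:comparison}, leaving the proofs of Propositions \ref{prop:approx} and \ref{prop:location} to Appendix \ref{app:proof}. Set
\[
T:=N^{1/6},\qquad H(t):=H+t(\wt M-H),\qquad \bsy:=(x_1^2,\dots,x_N^2)^T,\qquad \beta:=\frac\lambda2\E[f''(w)].
\]

\subsection{Approximation by Spiked Generalized Wigner Matrices}

The following proposition is the only step in which $f$ is expanded. Its proof consists of computing the means and the variances of the entries of $H(t)$.

\begin{prop} \label{prop:approx}
Let $t\in\{T,-T\}$. On an extension of the probability space, there are generalized Wigner matrices $B^+$ and $B^-$ such that
\[
\Bigl\|H(t)-\frac{B^++B^-}2-\theta\bsx\bsx^T-t\beta\sqrt N\,\bsy\bsy^T\Bigr\|\prec N^{-2/3}.
\]
\end{prop}

The matrices $B^+$ and $B^-$ are dependent. This is harmless, since we will estimate them one at a time.

\subsection{Local Law}

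For $E\ge2$, let $g(E):=(E-\sqrt{E^2-4})/2$, so that $g(\vartheta+\vartheta^{-1})=\vartheta^{-1}$ for $\vartheta\ge1$.

\begin{prop}[{\cite[Theorem 7.6]{EKYY} and \cite[Theorem 2.15]{BEKYY}}] \label{prop:local}
Let $B$ be a generalized Wigner matrix. Then
\begin{equation} \label{eq:edge}
\mu_1(B)-2\prec N^{-2/3}.
\end{equation}
Moreover, for fixed $\omega>0$, uniformly in deterministic $E\in[2+N^{-2/3+\omega},\omega^{-1}]$ and $\bsu,\bsv\in\R^N$,
\begin{equation} \label{eq:isotropic}
\langle\bsu,(E-B)^{-1}\bsv\rangle-g(E)\langle\bsu,\bsv\rangle\prec N^{-1/2}(E-2)^{-1/4}\|\bsu\|\|\bsv\|.
\end{equation}
\end{prop}

Both statements are recorded, under the hypotheses of Definition \ref{defn:Wigner}, in \cite[Section 2.2]{BEKYY}. There, \eqref{eq:isotropic} is written for unit vectors and $z=E+\mathrm i\eta$, $0<\eta\le\omega^{-1}$, with the error
\[
\sqrt{\operatorname{Im}m_{sc}(z)/(N\eta)}=O\bigl(N^{-1/2}(E-2)^{-1/4}\bigr),
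\]
where $m_{sc}$ is the Stieltjes transform of the semicircle law and $m_{sc}(E)=-g(E)$. To pass to the real axis, take $\eta=N^{-10}$. By \eqref{eq:edge}, replacing $z$ by $E$ then costs $O(N^{-8})$ with overwhelming probability. Applying \eqref{eq:edge} to $B$ and $-B$ also gives $\|B\|\prec1$.

From the local law we obtain the location of the largest eigenvalue of a spiked matrix, with precision $r$.

\begin{prop} \label{prop:location}
Let $B$ be a generalized Wigner matrix, and let $U$ be a deterministic $N\times2$ matrix with $\|U\|^2\le\max\{\theta,1\}+N^{-1/2}$. Then
\[
\mu_1(B+UU^T)\le L+O_\prec(r)\qquad\text{and}\qquad \mu_1(B+\theta\bsx\bsx^T)=L+O_\prec(r).
\]
\end{prop}

\subsection{Comparison by Convexity}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Put $\gamma:=T|\beta|\sqrt N=|\beta|N^{2/3}$, and let $U$ have the columns $\sqrt\theta\,\bsx$ and $\sqrt\gamma\,\bsy$. By \eqref{eq:spike}, the diagonal entries of $U^TU$ are $\theta$ and $\gamma\|\bsy\|^2\le\gamma\max_ix_i^2\prec N^{-1/3}$. The off-diagonal entry is $\sqrt{\theta\gamma}\sum_ix_i^3\prec N^{-2/3}$. Hence
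\[
\|U\|^2=\|U^TU\|\le\max\{\theta,1\}+N^{-1/2}.
\]

Let $t=\pm T$. The matrix $UU^T-\theta\bsx\bsx^T-t\beta\sqrt N\,\bsy\bsy^T$ is positive semidefinite. Since $\mu_1$ is monotone and convex, Propositions \ref{prop:approx} and \ref{prop:location} give
\[
\mu_1(H(t))\le\frac{\mu_1(B^++UU^T)+\mu_1(B^-+UU^T)}2+O_\prec(N^{-2/3})\le L+O_\prec(r).
\]
Proposition \ref{prop:location} with $B=X$ gives $\mu_1(H)=L+O_\prec(r)$. Inserting these estimates into \eqref{eq:convex}, we obtain $\mu_1(\wt M)-\mu_1(H)\prec r/T$, and then also $\mu_1(\wt M)-L\prec r$.
\end{proof}

\section{Outline of the Proof - Limiting Distributions} \label{sec:limit}

\subsection{Proof of Theorem \ref{thm:main} - Supercritical Case}

We need the real rank-$1$ case of a theorem of Renfrew and Soshnikov.

\begin{prop}[{\cite[Theorem 1.3]{RS}}] \label{prop:clt}
Let $X$ be a Wigner matrix and $m_3:=\E[(\sqrt NX_{12})^3]$. Let $\theta>1$ be fixed, and let $\bsx$ be a deterministic unit vector with $\max_i|x_i|\to0$. Then
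\[
\sqrt N\Bigl(\mu_1(X+\theta\bsx\bsx^T)-\theta-\frac1\theta\Bigr)-\frac{(\theta^2-1)m_3}{\theta^4N}\sum_{i\ne j}x_ix_j\Rightarrow\mathcal N\Bigl(0,\frac{2(\theta^2-1)}{\theta^2}\Bigr).
\]
\end{prop}

Suppose that $\lambda_e=\theta^2>1$. By \eqref{eq:spike}, we have $\sum_{i\ne j}x_ix_j=(\sum_ix_i)^2-1\prec1$, so the term containing $m_3$ tends to $0$. By Theorem \ref{thm:comparison}, $\sqrt N(\mu_1(\wt M)-\mu_1(H))\prec N^{-1/6}$. The first part of Theorem \ref{thm:main} follows from Slutsky's lemma. \qed

\subsection{Proof of Theorem \ref{thm:main} - Subcritical Case}

Below the threshold, the spike can be removed from the linear model. We prove this in Appendix \ref{subapp:stick}.

\begin{prop} \label{prop:stick}
If $0\le\theta<1$, then $\mu_1(H)-\mu_1(X)\prec N^{-1}$.
\end{prop}

The last input is edge universality for Wigner matrices. See \cite[Theorem 1.2]{LY} for a fixed entry distribution, and \cite[Theorem 1.3]{SX} for a version that allows it to depend on $N$.

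\begin{prop}[\cite{LY,SX}] \label{prop:tw}
If $X$ is a Wigner matrix, then $N^{2/3}(\mu_1(X)-2)\Rightarrow TW_1$.
\end{prop}

Suppose that $\lambda_e<1$. Theorem \ref{thm:comparison} and Proposition \ref{prop:stick} give $N^{2/3}(\mu_1(\wt M)-\mu_1(X))\prec N^{-1/6}$. The second part of Theorem \ref{thm:main} follows from Proposition \ref{prop:tw} and Slutsky's lemma. \qed

\section{Conclusion and Future Works} \label{sec:conclusion}

We have shown that the largest eigenvalue of a transformed spiked Wigner matrix stays closer to that of its linearization than the size of their fluctuations. The reason is that the error of the linearization can be enlarged by a power of $N$, in either direction, without breaking the upper bound on the largest eigenvalue.

We do not expect the gain $N^{-1/6}$ to be optimal. It would also be interesting to apply the method to the largest singular value of a rectangular matrix, and to the sum of the $k$ largest eigenvalues in a model of higher rank. Both are convex functions of the matrix, so \eqref{eq:convex} remains available.

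\appendix

\section{Proof of the Auxiliary Results} \label{app:proof}

\subsection{Proof of Proposition \ref{prop:approx}}

Let $s_{ij}:=\sqrt{\lambda N}\,x_ix_j$, so that $\sqrt N\,\wt M_{ij}=f(w_{ij}+s_{ij})$ and $s_{ij}\prec N^{-1/2}$. By Taylor's theorem and Assumption \ref{assump:mapping}, for $|s|\le1$ and $k=1,2,3$,
\begin{equation} \label{eq:taylor}
\Bigl|f(w+s)-\sum_{m=0}^{k-1}\frac{f^{(m)}(w)}{m!}s^m\Bigr|\le C|s|^k(1+|w|)^C.
\end{equation}

\emph{The means.} Since $\E X=0$ and $\theta x_ix_j=N^{-1/2}s_{ij}\E[f'(w)]$, the case $k=3$ of \eqref{eq:taylor} gives
\[
\E[\wt M_{ij}-H_{ij}]=\frac{\E[f''(w)]s_{ij}^2}{2\sqrt N}+O\Bigl(\frac{|s_{ij}|^3}{\sqrt N}\Bigr)=\beta\sqrt N\,y_iy_j+O_\prec(N^{-2}).
\]
Bounding the operator norm by the Frobenius norm, we get
\begin{equation} \label{eq:mean}
\bigl\|\E H(t)-\theta\bsx\bsx^T-t\beta\sqrt N\,\bsy\bsy^T\bigr\|\prec TN^{-1}=N^{-5/6}.
\end{equation}

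\emph{The variances.} The matrix $A:=H(t)-\E H(t)$ has the centered entries
\[
\sqrt NA_{ij}=f(w_{ij})+t(\xi_{ij}-\E\xi_{ij}),\qquad \xi_{ij}:=f(w_{ij}+s_{ij})-f(w_{ij}),
\]
which are independent for $i\le j$. By \eqref{eq:taylor} with $k=1$, we have $\E|\xi_{ij}|^p\le C_p|s_{ij}|^p$. Since $Ts_{ij}\prec N^{-1/3}$, every moment of $\sqrt NA_{ij}$ is uniformly bounded. Put $a:=\E[f(w)f'(w)]$. By \eqref{eq:taylor} with $k=2$,
\[
N\E[A_{ij}^2]=1+2t\,\E[f(w_{ij})\xi_{ij}]+t^2\Var(\xi_{ij})=1+2at\,s_{ij}+O(T^2s_{ij}^2).
\]
In particular, $N\E[A_{ij}^2]\to1$ uniformly. Summing over $j$ and using $\|\bsx\|=1$ and \eqref{eq:spike}, we find
\begin{equation} \label{eq:rows}
q_i:=\sum_j\E[A_{ij}^2]=1+\frac{2at\sqrt\lambda}{\sqrt N}\,x_i\sum_jx_j+O(T^2x_i^2)=1+O_\prec(N^{-2/3}).
\end{equation}

\emph{Equalizing the row sums.} Let $d_i:=\max_kq_k-q_i$, so that $0\le d_i\prec N^{-2/3}$. Let $Z$ be a symmetric matrix, independent of $W$, whose entries $Z_{ij}$, $i\le j$, are independent centered Gaussians with variances $(d_i+d_j)/N$. For every $i$,
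\[
\sum_j\E[(A_{ij}\pm Z_{ij})^2]=q_i+d_i+\frac1N\sum_jd_j=\max_kq_k+\frac1N\sum_jd_j=:\sigma^2.
\]
The number $\sigma>0$ does not depend on $i$, and $\sigma-1\prec N^{-2/3}$ by \eqref{eq:rows}. Hence $B^\pm:=(A\pm Z)/\sigma$ are generalized Wigner matrices. Since $A=\sigma(B^++B^-)/2$ and $\|B^\pm\|\prec1$,
\[
\Bigl\|A-\frac{B^++B^-}2\Bigr\|\prec N^{-2/3}.
\]
Together with \eqref{eq:mean}, this proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:location}}

For $E>\mu_1(B)$ and any real matrix $U$ with $N$ rows, we have
\begin{equation} \label{eq:criterion}
\mu_1(B+UU^T)<E\quad\Longleftrightarrow\quad\|U^T(E-B)^{-1}U\|<1.
\end{equation}
Indeed, with $V:=(E-B)^{-1/2}U$, the matrix $E-B-UU^T$ is congruent to $I-VV^T$, and the latter is positive definite exactly when $\|V^TV\|<1$. Fix $\epsilon\in(0,1/3)$.

\emph{Upper bound.} Let $\ell:=N^{-1/2}$ if $\theta>1$, and $\ell:=N^{-1/3}$ if $\theta\le1$. Set
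\[
\vartheta:=\max\{\theta,1\}+N^\epsilon\ell,\qquad E:=\vartheta+\frac1\vartheta=2+\frac{(\vartheta-1)^2}\vartheta.
\]
In both cases,
\[
2+N^{-2/3+\epsilon}\le E\le L+N^{2\epsilon}r\qquad\text{and}\qquad N^{-1/2}(E-2)^{-1/4}=O(\ell).
\]
We apply \eqref{eq:edge} to $B$, and \eqref{eq:isotropic} to the columns of $U$. With overwhelming probability, $E>\mu_1(B)$ and
\[
\|U^T(E-B)^{-1}U\|\le\frac{\|U\|^2}\vartheta+N^{\epsilon/2}\ell\le1-\frac{N^\epsilon\ell-N^{-1/2}}\vartheta+N^{\epsilon/2}\ell<1.
\]
Then $\mu_1(B+UU^T)<L+N^{2\epsilon}r$ by \eqref{eq:criterion}. Taking the columns of $U$ to be $\sqrt\theta\,\bsx$ and $0$, we get the same bound for $\mu_1(B+\theta\bsx\bsx^T)$.

\emph{Lower bound.} If $\theta\le1$, then $\mu_1(B+\theta\bsx\bsx^T)\ge\mu_1(B)=L+O_\prec(r)$ by \eqref{eq:edge}. If $\theta>1$, take instead $\vartheta:=\theta-N^{-1/2+\epsilon}$ and $E:=\vartheta+\vartheta^{-1}$, which stays bounded away from $2$. With overwhelming probability, $E>\mu_1(B)$ and
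\[
\theta\langle\bsx,(E-B)^{-1}\bsx\rangle\ge\frac\theta\vartheta-N^{-1/2+\epsilon/2}>1.
\]
Then $\mu_1(B+\theta\bsx\bsx^T)\ge E\ge L-N^\epsilon r$ by \eqref{eq:criterion}. Since $\epsilon$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Proposition \ref{prop:stick}} \label{subapp:stick}

Clearly $\mu_1(H)\ge\mu_1(X)$. Write $\mu_k:=\mu_k(X)$, let $\bsu_k$ be corresponding orthonormal eigenvectors, and put $h(E):=\langle\bsx,(E-X)^{-1}\bsx\rangle$. For $E,E'>\mu_1$,
\begin{equation} \label{eq:difference}
h(E)-h(E')=(E'-E)\sum_k\frac{\langle\bsx,\bsu_k\rangle^2}{(E-\mu_k)(E'-\mu_k)}.
\end{equation}
Fix $\epsilon\in(0,1/3)$, and set
\[
\kappa:=N^{-2/3+\epsilon},\qquad \delta:=N^{-1+2\epsilon},\qquad E_0:=\mu_1+\delta,\qquad E_1:=2+\kappa,\qquad E_2:=2+2\kappa.
\]
Note that $\delta=o(\kappa)$ and $g(E_j)=1+O(\sqrt\kappa)$ for $j=1,2$, while $N^{-1/2}\kappa^{-1/4}=N^{-3\epsilon/4}\sqrt\kappa$. By Proposition \ref{prop:local}, with overwhelming probability,
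\[
|\mu_1-2|\le\kappa/2,\qquad h(E_1)=1+O(\sqrt\kappa),\qquad h(E_2)=1+O(\sqrt\kappa).
\]
On this event, $0\le E_1-E_0\le2(E_2-E_1)$, and for every $k$,
\[
\frac{E_2-\mu_k}{E_0-\mu_k}\le\frac{E_2-\mu_1}{E_0-\mu_1}\le\frac{3\kappa}\delta.
\]
Comparing \eqref{eq:difference} term by term for the pairs $(E_0,E_1)$ and $(E_1,E_2)$, we obtain
\[
h(E_0)-h(E_1)\le\frac{6\kappa}\delta\bigl(h(E_1)-h(E_2)\bigr)=O(\kappa^{3/2}/\delta)=O(N^{-\epsilon/2}).
\]
Thus $0\le\theta h(E_0)\le\theta+o(1)<1$, and \eqref{eq:criterion} gives $\mu_1(H)<E_0=\mu_1(X)+N^{-1+2\epsilon}$. \qed

\end{document}
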